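\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LRS}{\mathsf{LRS}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\jump}{\mathsf{jump}}
\newcommand{\pre}[1]{\langle #1\rangle}

\title{Online Longest Repeating Suffixes with Polylogarithmic Delay\\ in Space Linear in the Number of BWT Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The longest repeating suffix (LRS) of a text is its longest suffix that also occurs earlier. Reporting it after every letter of a growing text is a basic task in compression and repeat detection. A repetitive text of length $n$ can be stored in $O(r)$ words, where $r$ is the number of runs in the Burrows--Wheeler transform (BWT) of its reverse. However, the best known LRS algorithm that works on this representation with polylogarithmic delay needs $\Theta(n)$ additional bits. We present \emph{r-lrs}, a randomized algorithm that uses $O(r)$ words in total and $O(\log^9 n)$ worst-case time per letter, with high probability. The space is optimal as a function of $r$ whenever $r\le n^{1-\Omega(1)}$. Within the same bounds, we maintain a smallest suffixient set of the text, and we compute the matching statistics of a stream from a run-length BWT alone. These results do not rely on fast random access to the text, which is not known to be possible in $O(r)$ words.
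\end{abstract}

\section{Introduction}

Collections of genomes and of versioned documents grow by receiving material that is almost identical to what they already contain. The number $r$ of runs in their BWT can be smaller than their length $n$ by several orders of magnitude. Much can be done in $O(r)$ words. The run-length BWT (RLBWT) and the LZ77 parsing can be computed online~\cite{PP18}, and patterns can be counted and located~\cite{GNP20,NT21}. Random access and longest common extension queries are the main exceptions. The known polylogarithmic-time solutions for them take $\Theta(r\log(n/r))$ words in the worst case~\cite{GNP20}.

This gap affects the online computation of the \emph{longest repeating suffix}. After reading $T[1..t]$, we must report the length $\LRS[t]$ of its longest suffix that also ends before position $t$. These values determine the longest previous factor array and the LZ77 parsing~\cite{KK26a}. When a new letter extends the current match, the value grows by one. When it does not, the RLBWT tells us where the new longest match ends, but not how long it is. Finding that length is a longest common suffix (LCS) query. To our knowledge, it has remained open whether $O(r)$ words suffice to do this with polylogarithmic delay.

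\paragraph{Contribution.}
We show that they suffice. Our algorithm, \emph{r-lrs}, reports each value $\LRS[t]$ in $O(\log^9 n)$ worst-case time using $O(r)$ words, with high probability. It works over any polynomial integer alphabet and never reads an input letter twice. It also maintains a smallest suffixient set (Theorem~\ref{thm:main}), and the same method gives streaming matching statistics (Theorem~\ref{thm:ms}). We complement these results with a lower bound of $\Omega(r\log(n/r))$ bits (Theorem~\ref{thm:lb}).

The main tool is an \emph{LCS oracle} that compares the current stream with any of $O(r)$ marked prefixes. A query walks backward along the stream, using shortcuts at $O(\log n)$ length scales. Storing all shortcuts would take $O(r)$ words per scale. Where the stream passes few run boundaries, we instead build the shortcuts while the letters arrive. Where it passes many, we build them in advance. Each boundary is charged at only a constant number of scales, so the precomputed shortcuts take $O(r)$ words altogether.

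\section{Related work}

\begin{table}[t]
\centering\small
\caption{Online LRS algorithms. The alphabet size is $\sigma$, and $H_k$ is the $k$-th order empirical entropy. The bounds for earlier work follow~\cite{BGKK26}. The last row holds with high probability.}
\label{tab}
\begin{tabular}{l|l|l|l}
Method & Working space (bits) & Time per letter & Type\\\hline
Okanohara--Sadakane~\cite{OS08} & $O(n\log\sigma)$ & $O(\log^3 n)$ & amortized\\
Prezza--Rosone~\cite{PR20} & $nH_k+o(n\log\sigma)+O(n+\sigma\log n)$ & $O(\log^2 n)$ & amortized\\
K\"oppl--Kucherov~\cite{KK26a} & $O(n\log n)$ & $(\log\log n)^{O(1)}$ & worst case\\
Bonizzoni et al.~\cite{BGKK26} & $O(r\log n+n)$ & $O(\log^2 n/\log\log n)$ & worst case\\\hline
r-lrs & $O(r\log n)$ & $O(\log^9 n)$ & worst case
\end{tabular}
\end{table}

Online LRS algorithms are based either on suffix trees or on the BWT (Table~\ref{tab}). Those based on suffix trees have the smallest delay, and they can also maintain smallest suffixient sets~\cite{KK26a,KK26b}. They use $\Theta(n)$ words. The first BWT-based algorithms~\cite{OS08,PR20} reduced the space to that of the packed or entropy-compressed text.

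The closest work is that of Bonizzoni, Gao, K\"oppl, and Kucherov~\cite{BGKK26}, who solve both problems on the RLBWT with worst-case guarantees. They cut the sorted prefixes into groups of $\Theta(\tau)$ and scan a constant number of groups per letter. This takes $O(r+n/\tau)$ words and time at least proportional to $\tau$. Thus polylogarithmic delay leaves the space almost linear in $n$, and $O(r)$ words give a delay of about $n/r$. Our delay has a larger exponent than theirs, but our number of words does not depend on $n$.

Matching statistics raise the same difficulty for a fixed text. Bannai, Gagie, and I~\cite{BGI20} compute them in two passes using an RLBWT and a random-access structure. PHONI~\cite{PHONI} uses one pass and answers extension queries at run boundaries with a grammar. We use this reduction to run boundaries, with our oracle in place of the grammar.

Our preprocessing uses accelerated Rauzy induction~\cite{Rau79,Zor96}. Related algorithms appear in computational topology~\cite{AHT06,EN13}, and the method was recently used to recover suffix-array and LCP samples from an RLBWT~\cite{MUS26}. We prove the version that we need. Our checkpoints follow the idea of string synchronizing sets~\cite{KeKo19}.

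Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:batch} treats batches of queries on an RLBWT. Section~\ref{sec:oracle} builds the oracle. Section~\ref{sec:alg} derives r-lrs and the other results. Two proofs about preprocessing are given in the appendices.

\section{Preliminaries}\label{sec:pre}

\paragraph{Basic notation.}
For a string $W$, let $W_j=W[1..j]$ and $W(i..j]=W[i+1..j]$. The length of the longest common suffix of $V$ and $W$ is $\lcs(V,W)$, and the smallest period of $W$ is $\per(W)$. For $\rho\le|W|$, the longest suffix of $W$ with period $\rho$ has length
\[
\ext_\rho(W)=\rho+\lcs(W,W_{|W|-\rho}).
\]
If $V$ and $W$ end with the same $\rho$ letters, then
\begin{equation}\label{eq:ext}
\ext_\rho(V)\ne\ext_\rho(W)\quad\Longrightarrow\quad\lcs(V,W)=\min\{\ext_\rho(V),\ext_\rho(W)\}.
\end{equation}
We also use the periodicity lemma~\cite{FW65}: a string with periods $\rho,\rho'$ and length at least $\rho+\rho'$ has period $\gcd(\rho,\rho')$.

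The input is $T[1..n]$ over an integer alphabet of size $n^{O(1)}$. Its first letter $\$$ is unique and is the smallest letter. We define $\LRS[t]=\max_{0\le p<t}\lcs(T_p,T_t)$. For example, the values for $\$abaababa$ are $0,0,0,1,1,2,3,2,3$.

We use a word RAM with $\Theta(\log n)$-bit words, assume that $n$ is known, and write $\Lambda=\lceil\log_2 n\rceil$. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$ for any prescribed constant $c$.

\paragraph{Rows, BWT, and FL function.}
Let $P$ be a text of length $N\le n$ that starts with a unique $\$$. Sort its nonempty prefixes colexicographically, that is, by comparing from right to left. Their ranks are called \emph{rows}. Row $x$ holds the prefix $\pre x$, whose length is $\pos(x)$, and $\row$ is the inverse of $\pos$. The rows whose prefixes end with a string $W$ form an interval $I(W)$.

The BWT is the string $L$ with $L[x]=P[\pos(x)+1]$, where positions are read cyclically. Let $\LF(x)=\row(\pos(x)+1)$ and $\FL=\LF^{-1}$. The function $\LF$ is increasing on the rows with a given BWT letter. It is a \emph{translation}, meaning a map $x\mapsto x+\delta$, on each run of equal letters in $L$.

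The RLBWT stores the runs in balanced trees, using $O(1)$ words per run. In $O(\Lambda)$ time it supports $L$, $\LF$, $\FL$, rank queries, the computation of $I(Wc)$ from $I(W)$, and appending a letter to $P$~\cite{PP18}. An appended letter adds at most two runs. We write $r$ for the number of runs for the whole input $T$. Every prefix of $T$ has at most $r+2$ runs, because its BWT is a subsequence of that of $T$ with one letter changed~\cite{BGKK26}.

\paragraph{Sorted prefix lists.}
A \emph{sorted prefix list} keeps some prefixes of a growing string $W$ in a balanced tree in colexicographic order, with the $\lcs$ values of neighbors and their subtree minima (cf.~\cite{AKLL05}). It gives the order and the $\lcs$ of any two stored prefixes in $O(\Lambda)$ time. If $W_{t-1}$ and $W_{p-1}$ are stored, it also gives these answers for $W_t$ and $W_p$ after one letter comparison. Hence all prefixes of $W$, including the empty one, can be maintained with $O(1)$ words and $O(\Lambda^2)$ time per letter.

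\section{Batched queries}\label{sec:batch}

We do not know how to answer a single access query quickly from an RLBWT. However, as many queries as there are runs can be answered together in near-linear time. The reason is that a long orbit of a piecewise translation can be followed without visiting its points.

Let $\pi$ be a permutation of a subset of $[1,n]$. Suppose that its domain is divided into $m$ intervals, called \emph{pieces}, and that $\pi$ is a translation on each piece. Each piece has a \emph{label} from a monoid whose elements take $O(1)$ words and can be multiplied in $O(1)$ time. Let $K$ be a subset of the domain. For $x\in K$, take the least $j\ge1$ with $\pi^j(x)\in K$. The \emph{return} of $x$ consists of $\pi^j(x)$ and the product of the labels at $x,\pi(x),\dots,\pi^{j-1}(x)$.

\begin{lemma}\label{lem:return}
Suppose that $K$ is a union of $O(m)$ intervals. In $O(m\Lambda^2)$ time and $O(m)$ words, we can compute the returns as a partition of $K$ into $O(m)$ intervals, each with one translation and one label.
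\end{lemma}
\begin{proof}
See Appendix~\ref{app:return}.
\end{proof}

\begin{lemma}\label{lem:batch}
Given the RLBWT of $P$ with at most $s$ runs, we can answer a batch of $O(s)$ queries of the following kinds in $O(s\Lambda^2)$ time and $O(s)$ words:
(i) $\pos(x)$; (ii) $\row(p)$; (iii) equality of two substrings of $P$; (iv) the minimum of $\row$ over an interval of positions.
The answers are correct w.h.p.
\end{lemma}
\begin{proof}
(i) Apply Lemma~\ref{lem:return} to $\LF$, with $K$ consisting of row $1$ and the queried rows. Use labels that count steps. The returns list these rows in text order, with the distances between them.

(ii) Define $\varphi(\pos(x))=\pos(x+1)$, reading rows cyclically. If $x$ and $x+1$ are in the same run and $p=\pos(x)$, then $\varphi(p+1)=\varphi(p)+1$. Thus $\varphi$ has at most $s$ pieces, which we obtain by applying (i) to the ends of the runs. Now proceed as in (i), with $\varphi$ in place of $\LF$.

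For (iii) and (iv), use (ii) to find the rows of all query endpoints, and compute the returns of $\LF$ to these rows. For (iii), label each run by the Karp--Rabin fingerprint~\cite{KR87} of its letter. Fingerprints, stored with the corresponding power of the base, form a monoid under concatenation. For (iv), label a run with translation $\delta$ by $(\delta,0)$, and use the product
\[
(\delta,\mu)(\delta',\mu')=(\delta+\delta',\ \min\{\mu,\delta+\mu'\}).
\]
If the return of $x$ has label $(\delta,\mu)$, then the smallest row visited before the return is $x+\mu$. In both cases we obtain the answers between consecutive endpoints, and a balanced tree combines them.
\end{proof}

We can therefore run $O(s)$ binary searches side by side in $O(s\Lambda^3)$ time and $O(s)$ words, provided that each step makes $O(1)$ such queries. In particular, we can compute $O(s)$ values $\lcs(P_p,P_q)$ within these bounds.

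\section{LCS oracle}\label{sec:oracle}

Fix a text $P$ whose BWT has at most $s=O(n)$ runs, and fix a set of $O(s)$ \emph{marked} rows. We always mark the first and last row of the $\LF$-image of every run. This section proves the following theorem.

\begin{theorem}\label{thm:oracle}
Let $A=4\lceil s/\Lambda^6\rceil$, and let $U$ be a substring of $P$, given by its length and its end position $p_0$. From the RLBWT of $P$, we can build in $O(s\Lambda^3)$ time an oracle for a stream that is initially $U$. The oracle supports
(i) appending a letter other than $\$$ to the stream, at most $A$ times, and
(ii) computing the $\lcs$ of the stream and $\pre x$ for a marked row $x$.
Each operation takes $O(\Lambda^9)$ time, and the construction and the oracle use $O(s)$ words. W.h.p., these guarantees hold for all sequences of operations.
\end{theorem}

If $s<\Lambda^6$, then $A=4$. A query then needs at most four $\FL$ steps and one $\lcs$ computation from Section~\ref{sec:batch}, which takes $O(s\Lambda^3)=O(\Lambda^9)$ time. We assume from now on that $s\ge\Lambda^6$.

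Let $M=3A$. The \emph{window} $S$ consists of the last $\min\{M,|U|\}$ letters of $U$, followed by the appended letters. Its length is $O(s/\Lambda^6)$. Its initial letters are extracted with $\FL$ and processed during the construction. We call the positions of $S$ \emph{times}, and we write
\[
\ell(x,t)=\lcs(\pre x,S_t).
\]
Sections~\ref{sec:trunc}--\ref{sec:short} show how to compute $\ell(x,t)$. Section~\ref{sec:long} handles matches that may extend beyond the window.

\subsection{Truncated FL function}\label{sec:trunc}

We divide the rows into $O(s)$ \emph{blocks}. Each marked row is a block, and so is each maximal interval of unmarked rows. The function $\FL$ is a translation on each block. The \emph{depth} of a block is $\lcs(\pre y,\pre{y'})$, where $y$ is its first row and $y'$ is the first row of the next block. The last block has depth $0$. We compute the depths as in Section~\ref{sec:batch} and store them in a range-minimum tree.

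A \emph{scale} is a power of two $h\le M$. At scale $h$, a block is \emph{relevant} if its depth lies in $[h,64h)$, and it is \emph{deep} if its depth is at least $64h$. \emph{Every block is relevant at no more than six scales.}

Let $\hat x$ be the smallest row that is at least $x$ and lies in a block that is not deep. Either $\hat x=x$, or $\hat x$ is the first row of its block and $\lcs(\pre x,\pre{\hat x})\ge64h$. The \emph{truncated FL function} is
\[
\psi_h(x)=\FL(\hat x).
\]
It can be evaluated in $O(\Lambda)$ time. For matches shorter than $64h$ it is as good as $\FL$, but it ignores the boundaries between deep blocks.

\begin{lemma}\label{lem:psi}
The following statements hold.
\begin{enumerate}
\item[(i)] If $2\le\ell(x,t)<64h$, then $\ell(\psi_h(x),t-1)=\ell(x,t)-1$.
\item[(ii)] For $j\le32h$, the rows $\psi_h^j(x)$ and $\FL^j(x)$ are equal or share their last $32h$ letters.
\item[(iii)] Let $h\le|W|\le64h$, and let $k$ relevant blocks start in $I(W)$. Then $I(W)$ meets at most $k+2$ blocks that are not deep. On $I(W)$, the function $\psi_h$ is nondecreasing and has $O(k+1)$ pieces, each a translation or a constant. The pieces can be listed in $O(\Lambda)$ time each.
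\end{enumerate}
\end{lemma}
\begin{proof}
(i) Replacing $x$ by $\hat x$ does not change a match shorter than $64h$, and $\FL$ removes the last letter.

(ii) By induction on $j$, the two rows are equal or share their last $64h-j$ letters.

(iii) Consider a block that meets $I(W)$ and is neither the first nor the last such block. Its first row and that of the next block both lie in $I(W)$, so it is relevant or deep. The function $\psi_h$ is a translation on each block that is not deep, and it is constant on consecutive deep blocks. The range-minimum tree finds the next block that is not deep. Finally, $x\mapsto\hat x$ is nondecreasing and maps $I(W)$ into itself, and $\FL$ is increasing on $I(W)$.
\end{proof}

\subsection{Dense contexts and checkpoints}

The \emph{$h$-context} of a row $x$ is the suffix of $\pre x$ of length $h$, if it exists. We first choose a set $\mathcal D_h$ of \emph{dense} contexts. It will contain every context that is soon followed by many relevant blocks.

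Consider every scale $h$, every block relevant at that scale, and every power of two $d\le h$. Select this triple independently with probability $1/(d\Lambda^2)$. If it is selected and $y$ is the first row of the block, add to $\mathcal D_h$ all length-$h$ substrings of $P$ that end in $(\pos(y)-d,\pos(y)]$. For each smaller scale $h'$, also add their suffixes of length $h'$ to $\mathcal D_{h'}$. Let $D_h$ be the set of rows whose $h$-context is dense. By construction, $D_h\subseteq D_{h/2}$.

Next we choose places where a walk through $D_h$ may stop. A context $w$ of length $h$ is \emph{periodic} if $\per(w)\le h/4$. Each nonperiodic $w\in\mathcal D_h$ is \emph{sampled} independently with probability $\min\{1,c\Lambda/h\}$, for a large constant $c$. A row $x\in D_h$ with context $w$ is an \emph{$h$-checkpoint} in each of the following cases:
\begin{enumerate}
\item[(a)] $w$ is sampled;
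\item[(b)] $w$ is periodic and $\ext_{\per(w)}(\pre x)\in\{h,2h,\dots,31h\}$;
\item[(c)] $w$ is periodic and $\ext_{\per(w)}(\pre x)\ge32h$.
\end{enumerate}
In case (c) we call the checkpoint \emph{long}. Let $C_h$ be the set of $h$-checkpoints. An \emph{$h$-exit} is a row that is in $C_h$ or outside $D_h$. All these properties of a row depend only on its last $32h$ letters. For each dense $w$, the set $C_h\cap I(w)$ is a union of $O(1)$ intervals, because each condition $\ext_{\per(w)}(\pre x)\ge e$ defines a subinterval of $I(w)$.

The \emph{offset} of a string $w$ in row $y$ is the least $o\ge0$ such that $w$ is a suffix of $P_{\pos(y)-o}$. It is infinite if there is no such $o$.

\begin{lemma}\label{lem:sample}
W.h.p., the following statements hold.
\begin{enumerate}
\item[(i)] The selections add $O(s)$ contexts over all scales, counted with multiplicity.
\item[(ii)] Let $w\notin\mathcal D_h$ have length $h$, and let $d\le h$ be a power of two. Only $O(d\Lambda^3)$ blocks relevant at scale $h$ have a first row in which the offset of $w$ is less than $d$.
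\item[(iii)] Among the rows of any $2h$ consecutive positions of $P$, at least one is an $h$-exit, and only $O(\Lambda)$ are $h$-checkpoints that are not long.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) There are $O(s\Lambda)$ triples. A triple adds $O(d\Lambda)$ contexts with probability $1/(d\Lambda^2)$, so the expected total is $O(s)$. Each triple adds at most $O(M\Lambda)=O(s/\Lambda^5)$ contexts, so a Chernoff bound applies.

(ii) Selecting any one of these blocks together with $h$ and $d$ makes $w$ dense. If there are at least $cd\Lambda^3$ of them, the probability that none is selected is at most $e^{-c\Lambda}$. Only substrings of $P$ matter, so we take a union bound over $O(n\Lambda^2)$ choices of $w$ and $d$.

(iii) Consider the last $h$ of the positions. If one of their rows is outside $D_h$, it is an exit. Suppose that all are in $D_h$.

If none of their contexts is periodic, then equal contexts are more than $h/4$ positions apart. Hence at least $h/4$ of them are distinct, and one is sampled except with probability $e^{-c\Lambda/4}$.

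Otherwise, some position $p$ among them has a periodic context, with smallest period $\rho$. Let $e=\ext_\rho(P_p)$. If $e\ge32h$, its row is a checkpoint. If not, move back by $e\bmod h$ positions. The context there still has smallest period $\rho$, and its value of $\ext_\rho$ is a multiple of $h$. That row is either outside $D_h$ or a checkpoint.

It remains to count checkpoints. A nonperiodic context occurs at no more than eight of the $2h$ positions. By a Chernoff bound, $O(\Lambda)$ of these contexts are sampled. Two periodic contexts that end $d\le h/2$ positions apart overlap in at least $h/2$ letters. By the periodicity lemma they have the same smallest period $\rho$, and their values of $\ext_\rho$ differ by $d$. Thus at most four of the rows are of type (b). A union bound over all positions and scales completes the proof.
\end{proof}

We assume from now on that these statements hold. None of them refers to the stream.

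\begin{lemma}\label{lem:build}
In $O(s\Lambda^3)$ time and $O(s)$ words, we can compute the intervals that form $D_h$ and $C_h$ at all scales, together with the smallest period of each periodic dense context.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:build}.
\end{proof}

\subsection{Static jumps}

For $h\ge2$, an \emph{$h$-stop} is a row that is an $h$-exit or an $(h/2)$-exit. Let $\jump_h(x)$ be the pair $(\psi_h^j(x),j)$ for the least $j\ge1$ such that $\psi_h^j(x)$ is an $h$-stop. Such a $j\le2h$ exists by Lemmas~\ref{lem:psi}(ii) and~\ref{lem:sample}(iii), since the row of $P_1$ is also an exit.

We cannot store $\jump_h$ for all rows. The next lemma shows that we can store it for the rows at which a walk starts or stops.

\begin{lemma}\label{lem:jump}
After $O(s\Lambda^2)$ further preprocessing time and with $O(s)$ words for all scales together, we can compute $\jump_h(x)$ in $O(\Lambda)$ time whenever $x$ is an $h$-stop or a marked row.
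\end{lemma}
\begin{proof}
Let $m_h$ be $|\mathcal D_h|$ plus the number of blocks relevant at scale $h$. Then $\sum_h m_h=O(s)$. The rows that are not stops form the set $Y=D_h\setminus(C_h\cup C_{h/2})$.

A \emph{pivot} is a row of $Y$ that is the first row of a block that is not deep. Let $G$ be the set of the other rows of $Y$ in blocks that are not deep. By Lemma~\ref{lem:psi}(iii), there are $O(m_h)$ pivots, and $G$ consists of $O(m_h)$ intervals on which $\psi_h=\FL$ is a translation. No stop and no marked row belongs to $G$.

The restriction of $\FL$ to $G$ consists of disjoint paths. They start in $K=G\setminus\FL(G)$ and end in $K'=\FL(G)\setminus G$. Extend this map to a permutation of $G\cup K'$ by sending $K'$ to $K$ in increasing order. The permutation has $O(m_h)$ pieces. Label an original piece with translation $\delta$ by $(1,\delta)$, label each added piece by $(0,0)$, and add labels componentwise. Lemma~\ref{lem:return} gives a table of size $O(m_h)$ that maps each row of $K$ to the length and the end of its path.

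Let $x\notin G$. Then $\hat x\notin G$, so $\psi_h(x)\notin\FL(G)$. Thus $\psi_h(x)$ is either outside $G$ or in $K$. With at most one table lookup, we find the first row $z\notin G$ after $x$ on its $\psi_h$-orbit. If $z$ is a stop, we are done. Otherwise $z\in Y\setminus G$, the row $\hat z$ is a pivot, and $\jump_h(z)=\jump_h(\hat z)$.

It therefore suffices to store $\jump_h$ for the pivots. The procedure above leads from each pivot to a stop or to another pivot. These links have no cycle, because every orbit reaches a stop. One traversal of the resulting forest computes all the values.
\end{proof}

\subsection{Online tables}\label{sec:online}

At each time $t$ and scale $h$, we store the intervals $I(S(a..t])$ for all multiples $a\ge0$ of $h$ with $0\le t-a\le16h$. This costs $O(\Lambda)$ words and $O(\Lambda^2)$ time per letter. For a row $x$, let $\lambda_h(x,t)$ be the largest $t-a$ among these intervals that contain $x$, or $0$ if there is none. Then
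\begin{equation}\label{eq:lambda}
\lambda_h(x,t)\le\ell(x,t),\qquad\text{and}\qquad \ell(x,t)<\lambda_h(x,t)+h\ \text{ if }\lambda_h(x,t)\le15h.
\end{equation}

Fix $h\ge2$. Let $J(t)$ be the stored interval with $2h\le t-a<3h$, and let $J(t)$ be empty for $t<2h$. Time $t$ is \emph{sparse} if $J(t)$ is nonempty and disjoint from $D_h$. Let $k_t$ be the number of relevant blocks that start in $J(t)$. A single value $k_t$ may be large, but the average after a sparse time is small.

\begin{lemma}\label{lem:sparse}
If $f$ is sparse and $m\le h$ is a power of two, then $\sum_{f\le t<f+m}k_t=O(m\Lambda^4)$.
\end{lemma}
\begin{proof}
The string $w=S(f-h..f]$ is not dense. Let $y$ be the first row of a block counted at time $t$, and let $o$ be the offset of $w$ in $y$. The last $2h$ letters of $\pre y$ form the string $W=S(t-2h..t]$. This string contains $w$, so $o\le t-f<m$, and the occurrence at offset $o$ lies inside $W$.

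If the block is counted at two times that differ by $d$, then $W$ has period $d$. This implies $o<d$, since otherwise $w$ would also occur at offset $o-d$. Hence the block is counted at most $2m/(o+1)$ times.

For each power of two $d\le m$, Lemma~\ref{lem:sample}(ii) gives $O(d\Lambda^3)$ blocks with $d/2<o+1\le d$. Together they contribute $O(m\Lambda^3)$. There are $O(\Lambda)$ values of $d$.
\end{proof}

A \emph{range} is a set of times $R=(im,(i+1)m]$, where $m\le h$ is a power of two. If $R$ contains sparse times, we store the earliest one $f(R)$ and the latest one $g(R)$. If these differ, we also build a \emph{table} for $R$, which describes the following walk.

The walk starts with a row $x\in J(g(R))$ at time $g(R)$. Each step applies $\psi_h$ and decreases the time by one. After a step to time $t$, the walk halts if its row is in $C_{h/2}$, if its row is outside $J(t)$, or if $t=f(R)$. The table divides $J(g(R))$ into intervals. On each interval the halting time is constant, and the halting row is a translation of $x$ or a constant.

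\begin{lemma}\label{lem:table}
The table for $R$ can be built in $O(|R|\Lambda^5)$ time and $O(|R|\Lambda^4)$ words.
\end{lemma}
\begin{proof}
Consider one step from $t$ to $t-1$. By Lemma~\ref{lem:psi}(iii), it is nondecreasing and has $O(k_t+1)$ pieces. The set $C_{h/2}\cap J(t-1)$ consists of $O(1)$ intervals. Hence separating the rows that meet one of the first two halting conditions adds $O(1)$ pieces.

When we compose the tables of two consecutive stretches of time, the rows that continue are mapped monotonically by the first table. Each breakpoint of the second table therefore adds at most one breakpoint. The sizes add up, and the composition is a linear-time merge. Combine the single steps in a balanced binary tree and apply Lemma~\ref{lem:sparse}.
\end{proof}

We spread the construction of the table over the $|R|$ letters starting with the last letter of $R$. After that, $R$ is \emph{ready}. Ranges of length one are ready immediately. There are $O(\Lambda^2)$ choices of scale and range length. Thus the tables cost $O(\Lambda^7)$ time per letter and $O(|S|\Lambda^6)=O(s)$ words in total.

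Any interval of $O(h)$ times, ending no later than the current time, can be partitioned into $O(\Lambda)$ ready ranges. Start with its usual partition into maximal ranges, and repeatedly halve a range that is not ready. For each length, at most one range has ended without being ready, so there are $O(\Lambda)$ such splits.

\subsection{Queries inside the window}\label{sec:short}

A query descends through the scales. At each scale it removes part of the match and stops at a row from which the next scale can continue.

\begin{lemma}\label{lem:descent}
Let $h\ge2$. Suppose that $x$ is marked or is an $h$-exit, and that $6h\le\ell(x,t)<14h$. In $O(\Lambda^3)$ time, we can either compute $\ell(x,t)$ or find an $(h/2)$-exit $x'$ and a time $t'$ such that
\[
\ell(x,t)=\ell(x',t')+t-t'\qquad\text{and}\qquad 4h<\ell(x',t')<6h.
\]
\end{lemma}
\begin{proof}
Write $x_u=\psi_h^{t-u}(x)$, and let $\tau=t-\lambda_h(x,t)+5h$. By \eqref{eq:lambda} and Lemma~\ref{lem:psi}(i), we have $\tau<t$ and $5h\le\ell(x_\tau,\tau)<6h$. For every $u\in(\tau-h,t]$,
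\[
\ell(x_u,u)=\ell(x,t)-(t-u)>4h.
\]
In particular $x_u\in J(u)$, and $u$ is sparse exactly when $x_u\notin D_h$. There are at most $10h$ such times. By Lemma~\ref{lem:psi}(ii), Lemma~\ref{lem:sample}(iii) applies to the rows $x_u$ at both scales $h$ and $h/2$.

\emph{The target.} Let $t'$ be the latest time at most $\tau$ such that $x_{t'}$ is an $(h/2)$-exit. Then $t'>\tau-h$, so $(x_{t'},t')$ has the required properties. We do not know $t'$ in advance. Let $b$ be the latest time in $(\tau-h,\tau]$ at which $J(b)$ is disjoint from $D_{h/2}$, or let $b=\tau-h+1$ if there is none. One stored pointer per time and scale gives $b$. We have $t'\ge b$, and either $t'=b$ or $x_{t'}\in C_{h/2}$.

\emph{The walk.} Start at $u=t$, and partition $[b,t]$ into $O(\Lambda)$ ready ranges. Repeat the following steps.
\begin{enumerate}
\item If $x_u$ is a long checkpoint at scale $h$ or $h/2$, with stored period $\rho$, return the value $t-u+\ext_\rho(S_u)$.
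\item If $u\le\tau$ and $x_u$ is an $(h/2)$-exit, return $(x_u,u)$.
\item If $x_u\in C_{h/2}$, compute a new partition of $[b,u]$ into ready ranges.
\item If $u=g(R)>f(R)$ for a range $R$ of the partition, advance using its table. Otherwise advance using $\jump_h$.
\end{enumerate}

\emph{Correctness.} In step 1, $\pre{x_u}$ and $S_u$ end with the same $\rho$ letters, and $\ext_\rho(\pre{x_u})\ge16h>\ell(x_u,u)$. Hence $\ext_\rho(S_u)$ is the smaller of the two values of $\ext_\rho$, and it equals $\ell(x_u,u)$ by \eqref{eq:ext}. We compute it with a sorted prefix list for $S$.

A jump skips no $(h/2)$-exit. A table skips no row of $C_{h/2}$ and does not pass time $b$. Thus the walk cannot pass $t'$. Since $x_u\in J(u)$ throughout, a table ends at a row of $C_{h/2}$ or at a sparse time. Every row reached is therefore an $h$-stop, and Lemma~\ref{lem:jump} applies to every jump.

\emph{Time.} The walk reaches $O(\Lambda)$ checkpoints, because it ends at the first long one that it reaches. Hence it uses $O(\Lambda)$ partitions. A jump ends at a checkpoint or at a sparse time, and it skips no sparse time. Within one partition, the first sparse time that the walk reaches in a range $R$ is therefore $g(R)$. From there it goes directly to $f(R)$, unless a row of $C_{h/2}$ ends the use of this partition. So each range accounts for $O(1)$ moves, apart from jumps that end at checkpoints. There are $O(\Lambda^2)$ moves, each taking $O(\Lambda)$ time.
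\end{proof}

\begin{lemma}\label{lem:short}
For a marked row $x$, we can in $O(\Lambda^4)$ time either compute $\ell(x,t)$ or establish that $\ell(x,t)\ge M$.
\end{lemma}
\begin{proof}
Find the smallest scale $h$ with $\lambda_h(x,t)<13h$. If there is none, then $\ell(x,t)\ge M$. If $h=1$, then $\ell(x,t)=\lambda_1(x,t)$. Otherwise \eqref{eq:lambda}, at scales $h$ and $h/2$, gives $6h\le\ell(x,t)<14h$.

Apply Lemma~\ref{lem:descent} repeatedly. A pair returned at scale $h$ satisfies the hypothesis at scale $h/2$. If we reach scale $1$, the remaining match is shorter than $12$, and $\lambda_1$ gives its exact length.
\end{proof}

\subsection{Queries beyond the window}\label{sec:long}

If Lemma~\ref{lem:short} gives a value below $M$ at the current time, that value is also the answer for the whole stream. Otherwise the match has length at least $M=3A$. Let $j\le A$ letters have been appended, and let $p=\pos(x)-j$. The answer is
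\[
j+\min\{|U|,\ \lcs(P_p,P_{p_0})\}.
\]
In this case $|U|\ge2A$, and the string $w$ formed by the last $2A$ letters of $U$ ends at position $p$. We show that $O(1)$ words per marked row suffice to find $\lcs(P_p,P_{p_0})$.

During the construction, compute $I(w)$ and $\rho=\per(w)$ from the extracted letters. For each marked row $x$, store $\pos(x)$ and the last position $p'\le\pos(x)$ at which $w$ ends, if there is one. To find these positions, compute the returns of $\FL$ to the union of $I(w)$ and the marked rows, counting steps. Then process the marked rows in text order. If $x\in I(w)$, then $p'=\pos(x)$. Otherwise its return leads to $I(w)$ or to an earlier marked row whose result it inherits. The marked row of $P_1$ has no such position.

Let $p''=p'-\ext_\rho(P_{p'})+\ext_\rho(P_{p_0})$. Store the two values of $\ext_\rho$, the value $\lcs(P_{p'},P_{p_0})$, and also $\lcs(P_{p''},P_{p_0})$ if $p''$ is a position of $P$. This takes $O(s\Lambda^3)$ time by Section~\ref{sec:batch}.

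At query time, $0\le p'-p\le A$. If $p=p'$, the answer is stored. Otherwise $\rho\le p'-p\le A$, and the two occurrences of $w$ overlap in at least $\rho$ letters. Their union has period $\rho$, so
\[
\ext_\rho(P_p)=\ext_\rho(P_{p'})-(p'-p).
\]
If this differs from $\ext_\rho(P_{p_0})$, use \eqref{eq:ext}. If not, then $p=p''$, and the answer is stored.

The only possible failures are those of Lemma~\ref{lem:sample} and of the fingerprints used in the construction. Neither depends on later operations. This proves Theorem~\ref{thm:oracle}.

\section{R-lrs algorithm}\label{sec:alg}

The oracle works for a fixed text and for a limited number of letters. We first explain how it locates the stream among the prefixes of that text. We then rebuild it regularly as the input grows.

\subsection{Neighbors of the stream}

Let $a$ be the number of rows that are colexicographically at most the stream. The \emph{neighbors} of the stream are the rows $a$ and $a+1$, when they exist. One of them has the longest common suffix with the stream among all rows. The next lemma is the reduction used in~\cite{BGI20,PHONI}.

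\begin{lemma}\label{lem:nb}
When a letter $c$ is appended, the neighbors, their positions, and their $\lcs$ values with the stream can be updated with two oracle queries and $O(\Lambda)$ further time.
\end{lemma}
\begin{proof}
The new value $a'$ is the number of letters smaller than $c$ in $L$ plus the number of occurrences of $c$ in $L[1..a]$. If $L[a]=c$, then $a'=\LF(a)$, and the position and the $\lcs$ value both grow by one. Otherwise $a'$ is the image of the last row of a run of $c$, or it is the last row that ends with a letter smaller than $c$. In both cases it is marked, so its position is stored and the oracle gives its $\lcs$ value. The case of $a'+1$ is symmetric.
\end{proof}

\subsection{Rebuilding}\label{sec:rebuild}

We use global rebuilding~\cite{Ove83}. Alongside the structures below, we maintain the RLBWT of the input to know its number of runs. Let $N_0=1$. Let $s_i$ be the largest number of runs seen up to time $N_i$, and put
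\[
e_i=\lceil s_i/\Lambda^6\rceil,\qquad N_{i+1}=N_i+e_i.
\]
Then $s_i\le r+2$. Also $s_{i+1}\le s_i+2e_i$, so $e_{i+1}\le3e_i$.

At time $N_i$ we begin to construct \emph{instance} $i$. It consists of the following parts.
\begin{enumerate}
\item The RLBWT of $P=T_{N_i}$. We obtain it by copying that of instance $i-1$ and appending the $e_{i-1}$ letters read in between.
\item An oracle for $P$ with $s=s_i$ and $U=P$. The row of $P$ itself is marked.
\item The neighbors of the stream, initialized as in Section~\ref{sec:batch}.
\item A sorted prefix list that holds the marked prefixes of $P$ and all prefixes $T_t$ with $t>N_i$ processed so far. Its initial $\lcs$ values also come from Section~\ref{sec:batch}.
\item The letters read after time $N_i$.
\end{enumerate}

To process $T[t]$, the instance appends it to the oracle and applies Lemma~\ref{lem:nb}. It then inserts $T_t$ into the sorted prefix list. A comparison with a marked prefix is decided by comparing its row with $a$. A comparison with $T_p$ for $p>N_i$ uses the stored prefixes $T_{p-1}$ and $T_{t-1}$. The $\lcs$ values with the two adjacent list entries come from the oracle in the first case and from the list in the second.

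Every nonempty prefix shorter than $T_t$ is a prefix of $P$ or is in the list. Hence $\LRS[t]$ is the largest of at most four known values: those of the two neighbors and those of the two adjacent list entries. We also know a position $p<t$ that attains it. The letter $T[p+1]$ is available from $L$ or from the stored letters.

The construction takes $O(s_i\Lambda^3)=O(e_i\Lambda^9)$ time, and each letter takes $O(\Lambda^9)$ time. We give the instance a sufficiently large multiple of $\Lambda^9$ steps per input letter. It has then finished its construction and caught up with the input by time $N_{i+1}$. It produces the outputs for times in $(N_{i+1},N_{i+2}]$ and is then discarded. In total it processes $e_i+e_{i+1}\le4e_i$ letters, as Theorem~\ref{thm:oracle} requires. Instance $0$ is built immediately and also produces the first outputs.

\subsection{Smallest suffixient sets}

A \emph{right extension} of a text is a substring $ua$, where $a$ is a letter and $u$ is followed in the text by at least two different letters. A set of positions is \emph{suffixient} if every right extension has an occurrence ending in the set. A right extension is \emph{supermaximal} if it is not a proper suffix of another one. Choosing one end position for each supermaximal extension gives a smallest suffixient set~\cite{CDG24}.

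There are at most two supermaximal extensions per BWT run. Indeed, for a fixed letter $a$, the intervals $I(u)$ are disjoint, and each contains an end of a run of $a$.

We use the following update rule, which is of the kind used in~\cite{KK26b,BGKK26}.

\begin{lemma}\label{lem:sss}
Let $v$ be the suffix of $T_t$ of length $\LRS[t]$, and let it also end at $p<t$, with $p=0$ if $v$ is empty. Put $a=T[p+1]$ and $c=T[t+1]$. If $\LRS[t+1]=\LRS[t]+1$, then $T_{t+1}$ has no new right extension. Otherwise $va$ and $vc$ are right extensions of $T_{t+1}$, and every new right extension is a suffix of one of them.
\end{lemma}
\begin{proof}
Let $zb$ be a new right extension. Then $z$ is a suffix of $T_t$ that also occurs earlier, so it is a suffix of $v$. Moreover, $zc$ does not occur in $T_t$. In the first case $vc$ occurs in $T_t$, which is a contradiction. In the second case $a\ne c$, so $va$ and $vc$ are right extensions. If $b\ne c$, then $z$ had only one following letter in $T_t$, and that letter is $a$.
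\end{proof}

We represent each supermaximal extension $ua$ by a record. The record holds $a$, $|u|$, an end position of $ua$, and a \emph{witness} $q$ such that $u$ is a suffix of $T_q$. The records are kept in a balanced tree, ordered first by $a$ and then by the colexicographic order of $T_q$. In the second case of Lemma~\ref{lem:sss}, we try to insert $va$ and $vc$, both with witness $t$.

For a fixed letter, the intervals $I(u)$ of the records are disjoint. Hence, if some stored $u$ is a suffix of $v$ or has $v$ as a suffix, then a record next to the insertion point has this property. We test the two adjacent records using the $\lcs$ of their witnesses with $T_t$. If $v$ is a suffix of such a $u$, we discard the candidate. Otherwise we insert it and delete the record, if there is one, whose $u$ is a suffix of $v$.

Instance $i$ marks the $O(s_i)$ witnesses present at time $N_i$. It obtains them from the witnesses marked by the previous instance and a log of the changes since then, and it finds their rows by Lemma~\ref{lem:batch}. Every later witness is at least $N_i$. Thus all witnesses are in the sorted prefix list of the instance that produces the outputs, and an update takes $O(\Lambda^2)$ time.

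\subsection{Space and time complexities}

At most two instances are active at any time, and each uses $O(r)$ words. There are at most $n$ instances, each with fresh random choices. A union bound gives the main result.

\begin{theorem}\label{thm:main}
After reading each letter $T[t]$, r-lrs reports $\LRS[t]$, an earlier position at which this suffix ends, and $O(1)$ insertions and deletions that maintain a smallest suffixient set of $T_t$. W.h.p., all outputs are correct, every letter takes $O(\log^9 n)$ time, and the working space is $O(r)$ words.
\end{theorem}

The \emph{matching statistic} of a stream with respect to $P$ consists of the length and one occurrence of its longest suffix that occurs in $P$.

\begin{theorem}\label{thm:ms}
Let a text $P$ of length at most $n$ be given by its RLBWT with $r$ runs. After $O(r\log^3 n)$ preprocessing time, we can read a stream of at most $n$ letters other than $\$$ and report its matching statistic after each letter. W.h.p., all outputs are correct, every letter takes $O(\log^9 n)$ time, and the total space is $O(r)$ words.
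\end{theorem}
\begin{proof}
Lemma~\ref{lem:nb} gives the outputs. Every $\lceil r/\Lambda^6\rceil$ letters, we begin to construct a new oracle for $P$, scheduled as in Section~\ref{sec:rebuild}. Its string $U$ is the longest suffix of the stream that occurs in $P$ at that moment. No later match can start before this suffix. Hence replacing the past of the stream by $U$ changes no answer.
\end{proof}

Finally, an encoding argument shows that the space bound of Theorem~\ref{thm:main} cannot be improved in terms of $r$ when $r\le n^{1-\Omega(1)}$. It refines the $\Omega(n)$-bit worst-case bound of~\cite{BGKK26}.

\begin{theorem}\label{thm:lb}
Let $1\le m\le n/10$. An online LRS algorithm that fails with probability at most $n^{-2}$ needs $\Omega(m\log(n/m))$ bits on texts of length at most $n$ with $O(m)$ BWT runs.
\end{theorem}
\begin{proof}
Let $W\in\{a,b\}^{\lfloor n/3\rfloor}$ contain exactly $m$ letters $b$, and consider the memory state after reading $\$\#W$. On the continuation $\#W_i\,a$, the final LRS value is at least $i+2$ exactly when $W[i+1]=a$. Each of these texts has $O(m)$ letters other than $a$, and hence $O(m)$ runs.

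By restarting from the same state for $i=0,1,\dots$, we recover $W$ with probability at least $1-1/n$. For some fixed choice of the random bits, at least half of the $\binom{\lfloor n/3\rfloor}{m}$ strings are recovered. These strings must give different memory states.
\end{proof}

\section{Conclusion}

Longest repeating suffixes, smallest suffixient sets, and matching statistics can all be computed online with polylogarithmic worst-case delay in $O(r)$ words. The oracle behind these results uses the fact that one side of every query is the stream that has just been read. It does not provide general random access.

The algorithms are Monte Carlo, and we have neither optimized the exponent nor implemented them. It remains to find a deterministic algorithm and to reduce the delay to nearly logarithmic.

\appendix

\section{Proof of Lemma~\ref{lem:return}}\label{app:return}

Cut the pieces so that each piece and each image lies entirely inside or entirely outside $K$. There are still $O(m)$ pieces. Renumber the domain as $[1,N']$ with $K=[1,k]$, preserving the order inside $K$ and inside its complement. Pieces and images remain intervals.

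We keep the pieces in two lists, one ordered by domain and one by image. We decrease $N'$ while maintaining that the pieces describe the returns to $[1,N']$.

\paragraph{One step.}
Let $\alpha$ be last in the domain list, and let $\beta$ be last in the image list. If $\alpha=\beta$, the piece is mapped onto itself, and we delete it. Otherwise the longer piece is the \emph{winner} and the other is the \emph{loser}. Ties are broken in favor of the previous winner, if any. We remove the last $\min\{|\alpha|,|\beta|\}$ points, as follows.
\begin{itemize}
\item If $\alpha$ wins, the new image of $\beta$ consists of the last $|\beta|$ points of the image of $\alpha$. In the image list, $\beta$ moves to just after $\alpha$.
\item If $\beta$ wins, the new domain of $\alpha$ consists of the last $|\alpha|$ points of the domain of $\beta$. In the domain list, $\alpha$ moves to just after $\beta$.
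\end{itemize}
In both cases, the label of the loser becomes the label of $\beta$ times the label of $\alpha$. The winner keeps its label, is shortened by the length of the loser, and is deleted if it becomes empty. These changes preserve the invariant.

The boundary after $k$ remains a boundary in both lists, so the process reaches $N'=k$ exactly. We then undo the renumbering, which cuts the pieces $O(m)$ more times.

\paragraph{One phase.}
A \emph{phase} is a maximal sequence of steps with the same winner. Suppose that the winner is $\alpha$; the other case is symmetric. The losers are the pieces after $\alpha$ in the image list, taken cyclically from the right end. Let their total length be $B$. The phase performs $\lfloor|\alpha|/B\rfloor$ full rotations of this sublist. It then rotates the longest suffix of the sublist that fits in the remainder of $\alpha$.

Store each list in a balanced tree with subtree lengths, supporting split and concatenation. Store pending right multiplications of labels in the image tree, and pending left multiplications in the domain tree. By associativity, the two kinds can be applied independently. A phase reads one label, computes a power of it by repeated squaring, and performs $O(1)$ tree operations. It takes $O(\Lambda)$ time.

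\paragraph{Number of phases.}
Consider $q$ consecutive phases in which no piece is deleted. Let $a_i$ and $a_i'$ be the lengths of the winner before and after phase $i$. This winner is the first loser of phase $i+1$, so
\[
a_{i+1}\ge a_{i+1}'+a_i'\ge2\sqrt{a_{i+1}'a_i'}.
\]
Let $\Phi$ be the sum of the binary logarithms of all piece lengths. Phase $i+1$ decreases $\Phi$ by at least $1+\frac12\log_2(a_i'/a_{i+1}')$. The $q$ phases therefore decrease it by at least $q-1-\Lambda/2$. The potential starts at $O(m\Lambda)$, never increases, and is nonnegative. There are $O(m)$ deletions, so there are $O(m\Lambda)$ phases. The total time is $O(m\Lambda^2)$, and the two trees use $O(m)$ words. \qed

\section{Proof of Lemma~\ref{lem:build}}\label{app:build}

We draw the selections and represent each of the $O(s)$ contexts by its length and an end position. All searches below run side by side as in Section~\ref{sec:batch}. Each uses $O(1)$ words and $O(\Lambda)$ rounds of queries.

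\paragraph{Intervals.}
For $w=P(p-h..p]$, we know that $\row(p)\in I(w)$. Two binary searches with equality tests find the ends of $I(w)$. Sorting the intervals at each scale removes duplicate contexts.

\paragraph{An observation on periodic substrings.}
Let $P[i..p]$ have period $\rho$ and length greater than $\rho$, and let $i$ be as small as possible. Then $i\ge2$, because $\$$ is unique. For $i+\rho\le q\le p$, the comparison of $P_{q-\rho}$ with $P_q$ is decided by the same two letters:
\begin{equation}\label{eq:order}
\row(q-\rho)<\row(q)\quad\Longleftrightarrow\quad P[i-1]<P[i-1+\rho].
\end{equation}

\paragraph{Periods.}
Only contexts with $h\ge4$ can be periodic. Suppose that $w$ is periodic with $\rho=\per(w)$, and consider the positions in $(p-h/2,p]$. Each residue modulo $\rho$ occurs at least twice among them. Prefixes ending in different residue classes differ within their last $\rho$ letters, so the two smallest rows belong to the same class. By \eqref{eq:order}, the rows within a class are monotone in the position. The two smallest rows thus belong to positions exactly $\rho$ apart.

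For every dense context, we find these two positions with three minimum queries. We then test whether their distance is at most $h/4$ and is a period of $w$. This decides whether $w$ is periodic and, if it is, gives $\per(w)$. We can now sample the nonperiodic contexts.

\paragraph{Periodic checkpoints.}
For a periodic $w$ with $\rho=\per(w)$, we need the rows $y\in I(w)$ with $\ext_\rho(\pre y)\ge e$, for each $e$ of the form $jh$ or $jh+1$ with $1\le j\le32$. These rows form the possibly empty interval of the length-$e$ periodic extension of $w$ to the left.

We find this interval by binary search in $I(w)$. For a probed row $y$ with $q=\pos(y)$, one equality test decides whether $y$ belongs to it. If not, then \eqref{eq:order} shows that $y$ lies before the interval exactly when $\row(q-\rho)<y$. The checkpoints of types (b) and (c) are given by these intervals and their differences.

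In total we use $O(\Lambda)$ batches of $O(s)$ queries, which take $O(s\Lambda^3)$ time and $O(s)$ words. \qed

\end{document}
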